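\documentclass[preprint,fleqn,pre,onecolumn,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\begin{document}

\title{Stable patterns in parametric sound generation without dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transverse patterns of subharmonic sound have been predicted from a two-mode model, which presupposes that dispersion removes the other harmonics. We consider a resonator without dispersion and keep every harmonic, by means of a driven Khokhlov--Zabolotskaya--Kuznetsov equation. In this model no plane subharmonic is generated at any drive. We prove that stable subharmonic patterns nevertheless form on a periodic aperture, at any given drive above threshold, when the detuning is negative and large compared with the linewidth. The patterns are superpositions of tilted waves that steepen into sawtooth waves as the drive grows. All steady states that remain bounded in this limit are classified. Those that omit a resonant direction are unstable, and generic small perturbations excite every resonant direction. In particular, on arbitrarily large square cells, stripes are unstable and squares are nonlinearly stable.
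\end{abstract}

\maketitle

\section{Introduction}

An extended system driven uniformly can respond with a spatially ordered state \cite{Cross}. Parametric forcing is a standard route to such states, because it amplifies the waves whose frequency is half that of the drive, whatever their direction. Faraday waves \cite{Zhang} and the optical parametric oscillator \cite{Oppo,deValcarcel} are familiar examples.

Sound in a fluid-filled resonator can also be generated parametrically \cite{Korpel,Yen}. The difficulty peculiar to acoustics is that harmonics travel at the speed of the wave that creates them, so that energy flows towards high frequencies. Theories of the parametric sound generator therefore introduce dispersion or selective losses and keep a few modes \cite{Yen,Ostrovsky}.

On this basis S\'anchez-Morcillo \cite{SM04}, and P\'erez-Arjona and S\'anchez-Morcillo \cite{PASM}, predicted transverse patterns in a wide resonator. In Ref.~\cite{PASM} the field is reduced to a pump and a subharmonic, which obey the equations of the degenerate optical parametric oscillator. Linear analysis gives the threshold, and simulations show stripes and, for some detunings, squares. Later work added the second harmonic of the pump, for plane waves, and found its influence in experiments \cite{PASME}. Ultrasonic patterns have been observed in viscous fluids \cite{viscous}, but these have a thermal origin. We know of no treatment of the parametric patterns that retains the whole harmonic cascade.

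This paper has two aims. The first is to remove the truncation, and with it the need for dispersion. The second is to go beyond linear analysis and prove which patterns exist, which are stable and which are selected, without assuming that the drive is close to threshold. The model is obtained by a formal multiple-scale expansion, as in Ref.~\cite{PASM}. The results about the model, collected in Theorem~\ref{main}, are proved. They concern large detuning and a periodic aperture of any fixed size.

Several ingredients come from earlier work. The forced Burgers equation is the classical description of a plane nonlinear resonator \cite{Chester,Rudenko}. The reduction of weak sound waves to coupled Burgers equations is due to Majda, Rosales and Hunter \cite{MR}, with rigorous finite-time versions in Refs.~\cite{Schochet,Masmoudi}. It is also known from cubic amplitude equations that a resonant second harmonic favors patterns made of many waves \cite{RS}. The main new step is a monotonicity property of the forced Burgers equation (Lemma~\ref{profile}), which gives uniqueness and stability of the saturated wave at every amplitude.

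\section{Derivation of the model}

\subsection{Evolution equation for the waveform}

A fluid of density $\rho_0$, sound speed $c$, sound diffusivity $D$ and nonlinearity coefficient $\beta=1+B/2A$ fills the layer $0<z<L$ between rigid walls. One wall vibrates with frequency $2\omega_1$ and velocity amplitude $v_w$. The frequency $\omega_1$ is close to that of the $m$th longitudinal mode, with wavenumber $k_z=m\pi/L$ and detuning $\delta_1=ck_z-\omega_1$. We start from the Westervelt equation \cite{HB} with a phenomenological wall loss $\gamma_w$,
\begin{equation}
p_{tt}-c^2\nabla^2p+2\gamma_wp_t-D\nabla^2p_t=\frac{\beta}{\rho_0c^2}(p^2)_{tt}.
\end{equation}
Losses, detuning, diffraction, nonlinearity and drive are assumed to change the wave little in one round trip. To leading order,
\[
p=\mathcal U(k_zz-\omega_1t,\br,t)+\mathcal U(-k_zz-\omega_1t,\br,t),\qquad \br=(x,y).
\]
Here $\mathcal U(\theta,\br,t)$ varies slowly with $\br$ and $t$, and is an arbitrary function of $\theta$ with zero mean and period $2\pi m$. Thus every longitudinal mode is present.

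The product of the two counterpropagating waves is not secular. The moving wall adds $\rho_0c$ times its velocity to the pressure once per round trip. Removing the secular terms gives
\begin{equation}
\mathcal U_t+\delta_1\mathcal U_\theta+\gamma_w\mathcal U-\frac{Dk_z^2}{2}\mathcal U_{\theta\theta}
+\frac{c^2}{2\omega_1}\partial_\theta^{-1}\nabla_\perp^2\mathcal U
+\frac{\beta\omega_1}{\rho_0c^2}\mathcal U\mathcal U_\theta
=\frac{\rho_0c^2v_w}{2L}\cos(2\theta+\theta_0),
\label{dim}
\end{equation}
a driven form of the Khokhlov--Zabolotskaya--Kuznetsov equation \cite{KZK}.

We take $\delta_1<0$. Let $\gamma_1=\gamma_w+Dk_z^2/2$ be the decay rate of the subharmonic, and let $k_\perp^2=2\omega_1|\delta_1|/c^2$. We measure $t$ in units of $1/\gamma_1$ and $\br$ in units of $1/k_\perp$, and put $u=\beta\omega_1\mathcal U/(\rho_0c^2\gamma_1)$. With a suitable origin of $\theta$,
\begin{equation}
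u_t+\Gamma u+\delta\,\Omega u+uu_\theta=(\Gamma+\delta\Omega)P,\qquad P=2\mu\sin2\theta,
\label{model}
\end{equation}
where
\[
\delta=|\delta_1|/\gamma_1,\qquad \Gamma=\gamma-\nu\partial_\theta^2,\qquad
\Omega=\partial_\theta^{-1}\nabla_\perp^2-\partial_\theta ,
\]
with $\gamma\ge0$, $\nu>0$ and $\gamma+\nu=1$. The function $P$ is the linear response to the drive, whose strength is measured by $\mu>0$. We write $u=P+v$, so that
\begin{equation}
v_t+\Gamma v+\delta\,\Omega v+\tfrac12\partial_\theta(P+v)^2=0.
\label{veq}
\end{equation}
On a mode $e^{i(n\theta+\bk\cdot\br)}$, with $0\ne n\in m^{-1}\mathbb Z$, the operators $\Gamma$ and $\Omega$ act as multiplication by $g_n$ and $i\omega(n,\bk)$, where
\[
g_n=\gamma+\nu n^2,\qquad \omega(n,\bk)=|\bk|^2/n-n .
\]

To recover the model of Ref.~\cite{PASM}, keep only the coefficients $u_1,u_2$ of $e^{i\theta},e^{2i\theta}$ and their conjugates, and set $\mathcal P_0=-iu_2$ and $\mathcal P_1=u_1/\sqrt{g_2}$. Its normalized detunings are then $\Delta_1=-\delta$ and $\Delta_0=2\Delta_1/g_2$, and its pump $\mathcal E$ satisfies $\mu=|\mathcal E|/\sqrt{1+\Delta_0^2}$. Hence $\mu$ is the drive in units of the two-mode pattern threshold.

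\subsection{The transverse cell}

As in the simulations of Ref.~\cite{PASM}, we impose periodic conditions in $\br$, so that $\bk$ runs over a lattice $\Lambda$. We assume that $\Lambda$ contains unit vectors, and denote all of them by $\pm\bk_1,\dots,\pm\bk_N$. These are the tilted modes resonant with $\omega_1$. We also assume that no nondegenerate pair is phase matched:
\begin{equation}
|\bk|^2\ne n(2-n)\quad\text{for all }\bk\in\Lambda,\ n\in m^{-1}\mathbb Z,\ 0<n<1.
\label{H}
\end{equation}
This is automatic if $m=1$, or if the $\bk_j$ are the shortest nonzero vectors of $\Lambda$. Larger cells are given in Sec.~\ref{acoustic}. The limit $\delta\to\infty$ at fixed $\Lambda$ corresponds to reducing the losses at fixed geometry and frequency.

Let $X$ be the space of real fields with zero mean in $\theta$ and finite norm $\|v\|=\sum|v_{n,\bk}|$. Let $X_e$ be the subspace of fields even in $\br$, and put $\|v\|_s=\sum|n|^s|v_{n,\bk}|$. The norm $\|\cdot\|$ is submultiplicative, $e^{t\Omega}$ is an isometry, and
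\begin{equation}
\|e^{-t(\Gamma+\delta\Omega)}v\|_s\le C_st^{-s/2}\|v\|\qquad(s\ge0)
\label{smooth}
\end{equation}
uniformly in $\delta$. Duhamel's formula and the contraction principle therefore define a local semiflow $\Phi^t$ of Eq.~(\ref{veq}) on $X$, which is smooth in the initial datum.

\section{Homogeneous solutions and their instability}

\subsection{Absence of plane subharmonics}

For fields independent of $\br$, Eq.~(\ref{model}) is a damped viscous Burgers equation whose force has period $\pi$. If $u(\theta,t)$ is a solution, so is $u(\theta+\pi,t)$. Their difference $h$ obeys an equation $h_t+\Gamma h+(qh)_\theta=0$ with a smooth coefficient $q$. Multiplication by $\operatorname{sgn}h$ gives the usual contraction estimate
\[
\int|h(\theta,t)|\,d\theta\le e^{-\gamma t}\int|h(\theta,0)|\,d\theta .
\]
No plane subharmonic can grow, whatever the drive. For an equidistant spectrum, the homogeneous subharmonic branch of the two-mode model is thus produced by the truncation.

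\subsection{Resonant interactions of tilted waves}

In the variable $e^{\delta t\Omega}v$, each interaction term of Eq.~(\ref{veq}) oscillates at $\delta$ times a frequency mismatch. For two modes $(n,\bk)$ and $(n',\bk')$ of $v$, the mismatch is
\begin{equation}
\omega(n,\bk)+\omega(n',\bk')-\omega(n+n',\bk+\bk')=\frac{|n'\bk-n\bk'|^2}{nn'(n+n')}.
\label{mis1}
\end{equation}
For the coupling through $P$ it is
\begin{equation}
\omega(n,\bk)-\omega(n-2,\bk)=2\,\frac{|\bk|^2-n(2-n)}{n(2-n)}.
\label{mis2}
\end{equation}
Products independent of $\theta$ are annihilated by $\partial_\theta$. The term $PP_\theta$ has mismatch $\pm4$.

We call a term \emph{resonant} if its mismatch is zero. Since $\Lambda$ is discrete, the numerators in Eqs.~(\ref{mis1}) and (\ref{mis2}) are either zero or bounded away from zero, uniformly over all modes.

A \emph{ray} is the set of modes with a given slope $\bk/n$. By Eq.~(\ref{mis1}), two modes resonate exactly when they lie on the same ray. By Eqs.~(\ref{H}) and (\ref{mis2}), the pump resonantly couples only $(1,\bk)$ and $(-1,\bk)$ with $|\bk|=1$.

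The \emph{resonant system} is obtained by discarding all other interaction terms. To write it, fix phases $\phi_j$ and denote the field on the rays of slopes $\pm\bk_j$ by $w_\pm(\xi_\pm,t)$, where $\xi_\pm=\theta\pm(\bk_j\cdot\br+\phi_j)$. Let $a[w]$ and $b[w]$ be the Fourier coefficients of $\cos\xi$ and $\sin\xi$ in $w$. The resonant parts of $-\partial_\theta(P\sin\xi_\mp)$ and $-\partial_\theta(P\cos\xi_\mp)$ are $\mu\sin\xi_\pm$ and $-\mu\cos\xi_\pm$. Hence, for each $j$ separately,
\begin{equation}
\partial_tw_\pm+\Gamma w_\pm+w_\pm w_\pm'=\mu Kw_\mp,\qquad Kw=b[w]\sin\xi-a[w]\cos\xi ,
\label{pair}
\end{equation}
where primes denote $\partial_\xi$. Every other ray obeys an unforced damped Burgers equation.

The linearization of Eq.~(\ref{pair}) at zero has the double eigenvalue $\mu-1$, with eigenvectors $(\sin\xi,\sin\xi)$ and $(\cos\xi,-\cos\xi)$. The other eigenvalues are $-\mu-1$ and $-g_n$ with $|n|\neq1$. In the resonant system, tilted subharmonics therefore grow when $\mu>1$. All their harmonics are resonant too, and must be kept to describe the saturation.

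\section{Patterns of finite amplitude}

\subsection{The saturated wave}

Steady solutions of Eq.~(\ref{pair}) lead to
\begin{equation}
\Gamma w+ww'=G\sin\xi .
\label{burgers}
\end{equation}

\begin{lemma}\label{profile}
For each $G\ge0$, Eq.~(\ref{burgers}) has exactly one solution $w_G$ with zero mean and period $2\pi m$. It is odd, $2\pi$-periodic and smooth in $(\xi,G)$. The response $F(G)=b[w_G]$ satisfies
\begin{equation}
0<F'(G)<F(G)/G\qquad(G>0).
\label{mono}
\end{equation}
Moreover, $F'(0)=1$, and $F(G)\sim16\sqrt G/(3\pi)$ as $G\to\infty$.
\end{lemma}

\noindent\emph{Proof. Step 1: existence and uniqueness.}
Suppose that $\Gamma h+(qh)'=f$ with $q$ smooth. If $h$ vanishes at $\xi_1$ and $\xi_2$ and has one sign between them, integration gives
\begin{equation}
\operatorname{sgn}(h)\int_{\xi_1}^{\xi_2}f
=\nu\big(|h'(\xi_1)|+|h'(\xi_2)|\big)+\gamma\int_{\xi_1}^{\xi_2}|h|\ \ge0 .
\label{nodal}
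\end{equation}
If $f=0$, then $h(\xi_1)=h'(\xi_1)=0$, and so $h\equiv0$. For periodic $q$, the operator $\Gamma+\partial_\xi(q\,\cdot)$ is thus injective on periodic functions of zero mean. By the Fredholm alternative it is invertible there.

Taking for $q$ the average of two solutions proves uniqueness. Taking $q=w$, the implicit function theorem continues the solution from $w_0=0$. The identity $\int(\gamma w^2+\nu w'^2)=G\int w\sin\xi$ bounds the branch, so it extends to all $G$. Uniqueness implies oddness and period $2\pi$.

\emph{Step 2: positivity.}
Let $G>0$, $w=w_G$ and $\zeta=\partial_Gw_G$. Define
\[
\mathcal A=\Gamma+w\partial_\xi,\qquad \mathcal L=\Gamma+\partial_\xi(w\,\cdot).
\]
Equation~(\ref{burgers}) and its derivatives give
\begin{equation}
\mathcal Aw=G\sin\xi,\qquad \mathcal L\zeta=\sin\xi,\qquad \mathcal Lw'=G\cos\xi .
\label{three}
\end{equation}
On odd $2\pi$-periodic functions, $\mathcal A$ and $\mathcal L$ are Dirichlet operators on $(0,\pi)$. The operators $\Gamma\pm w\partial_\xi$ obey the maximum principle \cite{PW}, and $\mathcal L$ is the adjoint of $\Gamma-w\partial_\xi$. Hence $e^{-t\mathcal A}$ and $e^{-t\mathcal L}$ have positive kernels on $(0,\pi)$ and decay exponentially. It follows that $w>0$ and $\zeta>0$ on $(0,\pi)$, and that $F'=b[\zeta]>0$.

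\emph{Step 3: concavity.}
The function $\chi=-w''$ vanishes at $0$ and $\pi$ and satisfies
\[
\Gamma\chi+w\chi'+3w'\chi=G\sin\xi .
\]
Whenever $\chi\ge0$ on $(0,\pi)$, the strong maximum principle and Hopf's lemma give $\chi>0$ there and $\chi'(0)>0>\chi'(\pi)$. The set of $G>0$ for which $\chi\ge0$ is therefore open as well as closed. It contains all small $G$, because $\chi/G\to\sin\xi$ in $C^1$. So $w$ is strictly concave on $(0,\pi)$ for every $G>0$, and $w'(0)>0>w'(\pi)$.

\emph{Step 4: the wave leans towards $\pi$.}
Put $\tilde w(\xi)=w(\pi-\xi)$, $d=\tilde w-w$ and $s=\tilde w+w$. Subtracting Eq.~(\ref{burgers}) from its reflection $\Gamma\tilde w-\tilde w\tilde w'=G\sin\xi$ gives
\[
\Gamma d-\tfrac12dd'=\tfrac12ss' .
\]
On $(0,\pi/2)$ we have $s>0$, and $s'=w'(\xi)-w'(\pi-\xi)>0$ by concavity. Since $d(0)=d(\pi/2)=0$, the maximum principle gives $d>0$ on $(0,\pi/2)$.

\emph{Step 5: $w'/\zeta$ is nonincreasing on $(0,\pi)$.}
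We count sign changes, in the manner of Sturm. If the claim fails, there are $0<\xi_1<\xi_2<\pi$ and a constant $\kappa$ such that $h=w'-\kappa\zeta$ satisfies $h(\xi_1)<0<h(\xi_2)$. Also $h(0)>0>h(\pi)$. On the circle of length $2\pi$, the function $h$ then has four disjoint nodal intervals of alternating sign. By Eq.~(\ref{nodal}), the nonzero sinusoid $\mathcal Lh=G\cos\xi-\kappa\sin\xi$ takes the sign of $h$ somewhere in each of them. This is impossible, since it changes sign only twice.

\emph{Step 6: the upper bound in Eq.~(\ref{mono}).}
The function $\tilde\zeta(\xi)=\zeta(\pi-\xi)$ satisfies $\Gamma\tilde\zeta-(\tilde w\tilde\zeta)'=\sin\xi$. Multiply by $w$, integrate by parts on $(0,\pi)$ and use Eq.~(\ref{burgers}). Since $d(\pi-\xi)=-d(\xi)$, the result is
\begin{equation}
\frac\pi2(F-GF')=\int_0^\pi\tilde\zeta\,(\tilde w-w)\,w'
=\int_0^{\pi/2}d(\xi)\big[\zeta(\pi-\xi)w'(\xi)-\zeta(\xi)w'(\pi-\xi)\big]\,\mathrm d\xi .
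\end{equation}
The bracket is nonnegative by Step 5, and positive near $\xi=0$ by Steps 2 and 3. By Step 4 the integral is positive.

\emph{Step 7: limits.}
At $G=0$ we have $\zeta=\sin\xi$, so $F'(0)=1$. Integrating Eq.~(\ref{burgers}) gives
\[
\tfrac12w^2+\nu\,[w'(0)-w'(\xi)]+\gamma\int_0^\xi w=G(1-\cos\xi).
\]
All three terms on the left are nonnegative on $[0,\pi]$, so $w\le2\sqrt G\sin(\xi/2)$. By concavity, the second and third terms are then $O(\sqrt G)$ at each $\xi<\pi$. Thus $w/\sqrt G\to2\sin(\xi/2)$ on $[0,\pi)$, and dominated convergence gives the asymptotics of $F$. \hfill$\square$

\medskip
By Lemma~\ref{profile}, $F(G)/G$ decreases strictly from $1$ to $0$. The equation
\begin{equation}
G=\mu F(G)
\label{self}
\end{equation}
therefore has no positive root for $\mu\le1$, and exactly one for each $\mu>1$. We denote the corresponding profile by $W$. Then $w_+=w_-=W$ is a steady solution of Eq.~(\ref{pair}).

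\subsection{Stability of the saturated wave}

\begin{lemma}\label{spectrum}
Let $\mu>1$. On functions of zero mean and period $2\pi m$, the linearization of Eq.~(\ref{pair}) at $(W,W)$ has an algebraically simple eigenvalue $0$, with eigenvector $(W',-W')$. All its other eigenvalues have negative real part.
\end{lemma}

\noindent\emph{Proof.}
The sum ($\sigma=1$) and the difference ($\sigma=-1$) of the two perturbations satisfy
\[
\lambda y+\mathcal Ly=\sigma\mu Ky .
\]
Let $\operatorname{Re}\lambda\ge0$. We first show that $y$ has period $2\pi$. The function $h=y(\xi+2\pi)-y(\xi)$ satisfies $(\lambda+\mathcal L)h=0$. If $\lambda=0$, then $h=0$ by Step 1 above. Otherwise write $h=H'$, and choose the additive constant in $H$ so that $(\lambda+\mathcal A)H=0$. Then
\[
-\nu(|H|^2)''+W(|H|^2)'=-2\nu|H'|^2-2(\gamma+\operatorname{Re}\lambda)|H|^2\le0 .
\]
By the strong maximum principle the periodic function $|H|^2$ is constant, and hence $h=0$.

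Both $\mathcal L$ and $K$ preserve parity, so odd and even $y$ can be treated separately. If $y$ is odd, then $y=\sigma\mu\,b[y]\,(\lambda+\mathcal L)^{-1}\sin\xi$. Positivity of $e^{-t\mathcal L}$ and Eqs.~(\ref{mono}) and (\ref{self}) give
\[
\big|b[(\lambda+\mathcal L)^{-1}\sin\xi]\big|\le\int_0^\infty b[e^{-t\mathcal L}\sin\xi]\,dt=F'(G)<1/\mu .
\]
Thus $b[y]=0$, and $y=0$.

If $y\ne0$ is even, write $y=Y'$ with $Y$ odd. Then $(\lambda+\mathcal A)Y=-\sigma\mu\,b[Y]\sin\xi$. It follows that $b[Y]\ne0$ and
\[
1=-\sigma\int_0^\infty e^{-\lambda t}\,\mu\,b[e^{-t\mathcal A}\sin\xi]\,dt .
\]
The weight $\mu\,b[e^{-t\mathcal A}\sin\xi]$ is positive, and by Eq.~(\ref{three}) its integral is $\mu F(G)/G=1$. Equality forces $\lambda=0$ and $\sigma=-1$, and then $Y$ is proportional to $W$.

A generalized eigenvector would have period $2\pi$ by the first argument, and would yield an odd solution of $\mathcal AY-\mu\,b[Y]\sin\xi=W$. Applying $b[\mathcal A^{-1}\,\cdot\,]$ gives $b[\mathcal A^{-1}W]=0$, which contradicts positivity. \hfill$\square$

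\subsection{Patterns of the full equation}

For $S\subset\{1,\dots,N\}$ and phases $\phi=(\phi_j)_{j\in S}$, define
\begin{equation}
V_{S,\phi}=\sum_{j\in S}\big[W(\theta+\bk_j\cdot\br+\phi_j)+W(\theta-\bk_j\cdot\br-\phi_j)\big].
\label{V}
\end{equation}
For $\mu<1$ only $S=\emptyset$ is allowed. The empty set gives the plane state, one direction gives stripes, and two perpendicular directions give squares. For $\mu>1$, let $\mathcal M$ be the torus of all $V_{S,\phi}$ with $|S|=N$.

\begin{theorem}\label{main}
Fix $m$, $\nu$, a lattice $\Lambda$ with $N\ge1$ satisfying Eq.~(\ref{H}), and any drive $\mu>0$ with $\mu\ne1$. There are constants $C,\eta,\alpha>0$ such that, for all sufficiently large $\delta$, Eq.~(\ref{veq}) has the following properties.
\begin{enumerate}
\item[(a)] \emph{Existence.} For each $S$ and each $\phi\in\{0,\pi\}^S$ there is a smooth steady state $v\in X_e$ with $\|v-V_{S,\phi}\|\le C/\delta$. Its transverse wavevectors are integer combinations of the $\bk_j$ with $j\in S$.

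\item[(b)] \emph{Classification.} Let $R_0,\varepsilon>0$, and let $\delta$ be large enough, depending on them. Every steady state with $\|v\|\le R_0$ lies within $\varepsilon$ of some $V_{S,\phi}$. If it is even in $\br$, it is one of the states in (a).

\item[(c)] \emph{Threshold and instability.} For $\mu<1$ the plane state is exponentially stable in $X$. For $\mu>1$, every steady state within $\eta$ of some $V_{S,\phi}$ with $|S|<N$ is linearly and nonlinearly unstable.

\item[(d)] \emph{Stability.} Let $\mu>1$ and $\dist(v(0),\mathcal M)\le\eta$. The solution exists for all $t\ge0$ and
\[
\dist(v(t),\mathcal M)\le Ce^{-\alpha t}\dist(v(0),\mathcal M)+C/\delta .
\]
If $N\le2$, or if $v(0)\in X_e$, it converges exponentially to a translate of one of the states in (a) with $|S|=N$.

\item[(e)] \emph{Selection.} Let $\mu>1$. There is a neighborhood of $0$ in $X$ with an open dense subset, both independent of $\delta$, that has the following property. For each $v(0)$ in the subset and all $\delta$ large enough, depending on $v(0)$, the solution comes within $\eta$ of $\mathcal M$. From then on (d) applies.
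\end{enumerate}
\end{theorem}

The proof needs a comparison of the two dynamics in operator norm, uniform over all transverse modes. Fix $V=V_{S,\phi}$ and put $U=P+V$ and $\mathcal B=\partial_\theta(U\,\cdot)$. Let $\bar{\mathcal B}$ keep only those Fourier matrix elements of $\mathcal B$ that connect modes of equal $\omega$. It commutes with $\Omega$, and $E(t)=e^{-t(\Gamma+\bar{\mathcal B})}$ is the linearized flow of the resonant system at $V$.

\begin{lemma}\label{avg}
For each $T>0$ there are $C,\eta_0>0$ such that, for large $\delta$, $\|h\|\le\eta_0$ and $0\le t\le T$, the solution $\Phi^t(V+h)$ exists and
\begin{equation}
\|\Phi^t(V)-V\|\le C/\delta,\qquad
\|D\Phi^t(V+h)-e^{-\delta t\Omega}E(t)\|\le C\|h\|+o(1).
\label{est}
\end{equation}
Here $o(1)\to0$ as $\delta\to\infty$, uniformly in $h$, $t$ and $\phi$.
\end{lemma}

\noindent\emph{Proof.}
Let $\mathcal S(t)$ and $\bar{\mathcal S}(t)=e^{-\delta t\Omega}E(t)$ be the semigroups generated by $-(\Gamma+\delta\Omega+\mathcal B)$ and $-(\Gamma+\delta\Omega+\bar{\mathcal B})$. The Fourier coefficients of $U$ decay faster than any power. Hence $\|\mathcal Bh\|_s\le C_s\|h\|_{s+1}$, and the same holds for $\bar{\mathcal B}$, whose matrix elements are a subset of those of $\mathcal B$. Duhamel's formula, Eq.~(\ref{smooth}) and the singular Gronwall inequality \cite{Henry} give, for $0<t\le T$,
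\begin{equation}
\|\mathcal S(t)h\|+t^{1/2}\|\mathcal S(t)\partial_\theta h\|+t^{3/4}\|\mathcal S(t)h\|_{3/2}\le C\|h\|,
\label{Sb}
\end{equation}
and likewise for $\bar{\mathcal S}$. The constants do not depend on $\delta$ or $\phi$.

Put $\mathcal N=\mathcal B-\bar{\mathcal B}$. Then
\begin{equation}
\bar{\mathcal S}(t)-\mathcal S(t)=\int_0^t\mathcal S(t-s)\,\mathcal N\,\bar{\mathcal S}(s)\,ds .
\label{duh}
\end{equation}
Let $Q$ be the projection on $|n|\le n_*$, with no restriction on $\bk$. We have $\|(\mathcal N-Q\mathcal NQ)h\|\le Cn_*^{-1/2}\|h\|_{3/2}$. By Eq.~(\ref{Sb}), this part of $\mathcal N$ contributes $O(n_*^{-1/2})$ to Eq.~(\ref{duh}).

By Eqs.~(\ref{mis1}) and (\ref{mis2}), the mismatches in $Q\mathcal NQ$ are bounded away from zero by a constant depending on $n_*$ but not on $\bk$. Dividing each matrix element by $i$ times the corresponding difference of frequencies gives a bounded operator $Z=QZQ$ with $\Omega Z-Z\Omega=Q\mathcal NQ$. On the dense domain of the generator of $\bar{\mathcal S}$,
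\[
\frac{d}{ds}\big[\mathcal S(t-s)Z\bar{\mathcal S}(s)\big]
=\mathcal S(t-s)\big[\delta\,Q\mathcal NQ+(\Gamma+\mathcal B)Z-Z(\Gamma+\bar{\mathcal B})\big]\bar{\mathcal S}(s).
\]
The last two terms in the bracket are bounded operators independent of $\delta$. After integration, $Q\mathcal NQ$ thus contributes at most $C(n_*)/\delta$ to Eq.~(\ref{duh}). Letting first $\delta$ and then $n_*$ tend to infinity gives $\sup_{t\le T}\|\mathcal S(t)-\bar{\mathcal S}(t)\|\to0$.

Now write $v=V+h$. Since $\Omega V=0$,
\begin{equation}
h(t)=\mathcal S(t)h(0)-\frac12\int_0^t\mathcal S(t-s)\,\partial_\theta h(s)^2\,ds-\int_0^t\mathcal S(s)R\,ds,
\qquad R=\Gamma V+UU_\theta .
\label{heq}
\end{equation}
The component of $R$ in $\ker\Omega$ vanishes, because $V$ is a steady state of the resonant system. The reciprocals of the nonzero mismatches grow at most polynomially. Therefore $R=\Omega\psi$ with $\|\psi\|_2\le C$, and
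\[
\delta\int_0^t\mathcal S(s)R\,ds=\psi-\mathcal S(t)\psi-\int_0^t\mathcal S(s)(\Gamma+\mathcal B)\psi\,ds=O(1).
\]
By Eq.~(\ref{Sb}), Eq.~(\ref{heq}) can be solved by contraction on $[0,T]$, with $\|h(t)\|\le C(\|h(0)\|+1/\delta)$. Differentiating it with respect to $h(0)$ shows that $D\Phi^t$ differs from $\mathcal S(t)$ by $O(\|h(0)\|+1/\delta)$. This proves Eq.~(\ref{est}). \hfill$\square$

\subsection{Proof of Theorem~\ref{main}}

\emph{Splitting of the linear flow.}
On each of the $N$ pairs of driven rays, $E(t)$ is an analytic semigroup whose generator has compact resolvent. In the variables $\xi_\pm$ it does not depend on $\phi$. Its spectrum is given by Lemma~\ref{spectrum} for $j\in S$, and by the list after Eq.~(\ref{pair}) for $j\notin S$. On all other rays $E(t)=e^{-t\Gamma}$. Also, $\Omega=0$ on the driven rays. We can therefore fix $T$ so that
\begin{equation}
J:=e^{-\delta T\Omega}E(T)=e^{(\mu-1)T}\Pi_u+\Pi_c+J_s,\qquad\|J_s\|\le\tfrac14 ,
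\label{split}
\end{equation}
with $e^{(\mu-1)T}\ge2$ if $\mu>1$. Here $\Pi_u$ projects on the growing modes of the directions $j\notin S$, and is zero if $\mu<1$. The operator $\Pi_c$ projects on the span of the $\partial V/\partial\phi_j$, $j\in S$. Both projections are independent of $\delta$, and the three terms act on complementary invariant subspaces.

\emph{Regularity of steady states.}
A steady state satisfies $v=-\frac12(\Gamma+\delta\Omega)^{-1}\partial_\theta(P+v)^2$. For $\delta\ge1$,
\[
\frac{|g_n+i\delta\omega(n,\bk)|}{|n|}\ge c_1\Big(|n|+\frac{|\bk|^2}{n^2}\Big)\ge c_2(1+|n|+|\bk|)^{2/3}.
\]
The norms $\sum(1+|n|+|\bk|)^s|v_{n,\bk}|$ are submultiplicative. By iteration, steady states with $\|v\|\le R_0$ are bounded in each of these norms, uniformly in $\delta\ge1$. They consequently form a precompact set in each of them.

\emph{Part (a).}
For $\phi\in\{0,\pi\}^S$, the field $V$ is even in $\br$ and the $\partial V/\partial\phi_j$ are odd. Thus $\Pi_c=0$ on $X_e$, and $(1-J)^{-1}$ is bounded there uniformly in $\delta$. By Lemma~\ref{avg}, the map
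\[
h\mapsto(1-J)^{-1}\big[\Phi^T(V+h)-V-Jh\big]
\]
is a contraction of a small ball of $X_e$, whose radius is independent of $\delta$. So $\Phi^T$ has exactly one fixed point $v_*$ in that ball around $V$, and $\|v_*-V\|\le C/\delta$.

For small $t$, $\Phi^t(v_*)$ is also a fixed point in the ball. It therefore equals $v_*$, which is thus steady. The contraction preserves the closed subspace of fields whose wavevectors are integer combinations of the $\bk_j$, $j\in S$. Hence $v_*$ lies in that subspace.

\emph{Part (b).}
Take steady states with $\|v\|\le R_0$ along a sequence $\delta\to\infty$. A subsequence converges with all derivatives. Equation~(\ref{veq}) shows that the limit lies in $\ker\Omega$. Projecting the equation on $\ker\Omega$ shows that the limit is a steady state of the resonant system. On an undriven ray, $\Gamma w+ww'=0$ gives $\int w\,\Gamma w=0$, so $w=0$.

On a driven pair, use $\xi_\pm=\theta\pm\bk_j\cdot\br$ and write $\mu Kw_-=G_+\sin(\xi+\phi)$ with $G_+\ge0$. Lemma~\ref{profile} gives $w_+=w_{G_+}(\xi+\phi)$. Since $K\sin(\xi+\phi)=\sin(\xi-\phi)$, it also gives $w_-=w_{G_-}(\xi-\phi)$, where
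\[
G_-=\mu F(G_+),\qquad G_+=\mu F(G_-).
\]
As $F$ is increasing, $G_+=G_-$. The common value is zero or the positive root of Eq.~(\ref{self}). The limit is therefore some $V_{S,\phi}$.

If the steady states are even, so is the limit, and its first harmonic shows that $\phi\in\{0,\pi\}^S$. The uniqueness in the proof of (a) then identifies them for large $\delta$. Since the sequence was arbitrary, (b) follows.

\emph{Part (c).}
For $\mu<1$ we have $J=J_s$. By Lemma~\ref{avg}, $\Phi^T$ is a contraction near the plane state, which is thus exponentially stable.

For $\mu>1$ and $|S|<N$ we have $\Pi_u\ne0$. By Eq.~(\ref{split}), the resolvent of $J$ is uniformly bounded on the circle of radius $3/2$, and $J$ has an eigenvalue outside this circle. For small $\eta$ and large $\delta$, the derivative $D\Phi^T$ at the steady state is close to $J$ in norm. Its spectral projection for the exterior of the circle is then close to $\Pi_u$, so it also has an eigenvalue there. A fixed point of a $C^2$ map of a Banach space is unstable if the derivative has spectral radius greater than one (Ref.~\cite{Henry}, Theorem 5.1.5).

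\emph{Part (d).}
Now $\Pi_u=0$. Write $v=V+h$, where $V$ is a nearest point of $\mathcal M$. For small $\|h\|$ and large $\delta$, Eqs.~(\ref{est}) and (\ref{split}) give
\[
\|\Phi^T(v)-V-\Pi_ch\|\le\tfrac13\|h\|+C/\delta .
\]
The vector $\Pi_ch$ is tangent to $\mathcal M$, so $V+\Pi_ch$ lies within $C\|h\|^2$ of $\mathcal M$. For small $\eta$, it follows that
\begin{equation}
\dist(\Phi^T(v),\mathcal M)\le\tfrac12\dist(v,\mathcal M)+C/\delta .
\label{contr}
\end{equation}
Iteration, with Lemma~\ref{avg} at intermediate times, gives global existence and the stated bound.

An even datum within $\eta$ of $\mathcal M$ lies within $C\eta$ of some $V$ with $\phi\in\{0,\pi\}^N$, as its first harmonic shows. Near this point $\Phi^T$ is a contraction in $X_e$, so the solution converges exponentially to the state found in (a).

If $N\le2$, the $\bk_j$ are linearly independent, and each change of $\phi$ is a translation of $\br$. By (a), the translates of $v_*$ form a torus $\mathcal M_\delta$ of steady states, parametrized by $\phi$ and within $C/\delta$ of $\mathcal M$. The uniform regularity shows that this parametrization converges in $C^2$ to that of $\mathcal M$. Thus $\Pi_ch$ differs by $o(1)\|h\|$ from a tangent vector to $\mathcal M_\delta$.

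The derivation of Eq.~(\ref{contr}) can now be repeated about a nearest point of $\mathcal M_\delta$. The term $C/\delta$ is absent, because this point is exactly steady. The distance to $\mathcal M_\delta$ therefore halves at each step. Moreover, $\|\Phi^t(v)-v\|\le C\dist(v,\mathcal M_\delta)$ for $t\le T$. Hence the solution converges exponentially to one point of $\mathcal M_\delta$.

\emph{Part (e).}
We first follow the resonant system. On the undriven rays, data that are small in $X$ decay exponentially, since $g_n\ge\nu/m^2$ and the remaining term is quadratic.

In each system (\ref{pair}), zero is a hyperbolic saddle. Its local unstable manifold is a graph over the two-dimensional unstable eigenspace, and its local stable manifold has codimension two \cite{Henry}. The symmetry $w_\pm(\xi)\mapsto w_\pm(\xi\pm\phi)$ rotates this eigenspace. The unstable manifold therefore consists of zero and the shifts of a single orbit.

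That orbit can be taken in the invariant class $w_+=w_-=w$, with $w$ odd and $2\pi$-periodic. There
\[
w_t+\Gamma w+ww'=\mu\,b[w]\sin\xi,\qquad w(0)=w(\pi)=0,
\]
and $e^{-(\mu-1)t}w\to\sin\xi$ with all derivatives as $t\to-\infty$. At early times, $0<w<W$ and $w_t>0$ on $(0,\pi)$. The nonlocal term has a positive kernel, so the comparison principle preserves these inequalities. Hence $w$ increases to a positive steady state, with smooth convergence by parabolic regularity. By Lemma~\ref{profile} this state is $W$.

By Lemma~\ref{spectrum} and the argument in (d), the circle of shifts of $(W,W)$ is locally attracting for Eq.~(\ref{pair}). Its basin is open, and contains the unstable manifold apart from zero.

Fix a small ball around the saddle. Every datum in it that is off the local stable manifold leaves the ball. For a sequence of such data tending to zero, the exit times tend to infinity, and the exit points are precompact by smoothing. Each limit of exit points has a backward orbit in the ball, so it lies on the unstable manifold. Consequently all sufficiently small data off the stable manifold belong to the basin.

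Excluding one such manifold for each $j$ leaves an open dense subset of a neighborhood of zero in $X$. For $v(0)$ in this subset, the solution $y(t)$ of the resonant system is within $\eta/2$ of $\mathcal M$ at some time $t_1$.

Finally, $e^{\delta t\Omega}v$ solves the equation of $y$ with the nonresonant terms added, each multiplied by a factor $e^{i\delta\kappa t}$ with $\kappa\ne0$. When $y$ is inserted into these terms, their Duhamel integral tends to zero uniformly on $[0,t_1]$. For a continuous function with finitely many Fourier modes this is the Riemann--Lebesgue lemma. It extends to $y$ by approximation in $C([0,t_1];X)$, because by Eq.~(\ref{smooth}) the integral is locally Lipschitz in $y$, uniformly in $\delta$. The singular Gronwall inequality now shows that $v$ exists up to $t_1$ and that $e^{\delta t_1\Omega}v(t_1)\to y(t_1)$. The isometry $e^{\delta t_1\Omega}$ fixes $\mathcal M$ pointwise, so $\dist(v(t_1),\mathcal M)<\eta$ for large $\delta$. \hfill$\square$

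\section{Consequences for the acoustical resonator}\label{acoustic}

\emph{Squares.}
Take a square cell whose side is an integer number $\ell$ of pattern wavelengths, so that $\Lambda=\ell^{-1}\mathbb Z^2$. Condition~(\ref{H}) holds when $\ell$ is coprime to $m$. Indeed, a violation would read $|\bk|^2=1-(j/m)^2$ with $0<j<m$, and would make $\ell j/m$ an integer.

If in addition $\ell$ has no prime factor congruent to $1$ modulo $4$, then $\ell^2$ is a sum of two squares only trivially, and $N=2$. There are arbitrarily large such $\ell$. On these cells, for any $\mu>1$ and large $\delta$, stripes exist but are unstable. Squares are the only stable steady states of bounded amplitude, up to translation, and generic small perturbations converge to them in the sense of (e). Other cells give more directions: $N=3$ for the elementary hexagonal cell, and $N=6$ for $\ell=5$.

\emph{Waveform and amplitude.}
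Expanding Eq.~(\ref{burgers}) gives $F(G)=G-G^3/(4g_2)+O(G^5)$. Together with Lemma~\ref{profile} and Eq.~(\ref{self}), this yields
\begin{equation}
W\sim2\sqrt{g_2(\mu-1)}\,\sin\xi\quad(\mu\downarrow1),\qquad
\frac{W}{\mu}\to\frac{32}{3\pi}\sin\frac\xi2\quad(\mu\to\infty,\ |\xi|<\pi).
\end{equation}
At strong drive, each tilted wave thus has one shock per period. Its amplitude grows linearly with the drive, with a coefficient independent of how the losses are shared between walls and viscosity. For $\gamma=0$, the known Cole--Hopf solution \cite{Chester,Rudenko} gives $W=-2\partial_\xi\ln\mathrm{ce}_0(\xi/2,-G)$, where $\mathrm{ce}_0$ is the lowest Mathieu function.

\emph{Comparison with the two-mode model.}
The squares simulated in Ref.~\cite{PASM} have equal decay rates, $\Delta_1=-4$ and $\Delta_0=-8$. These values lie on the dispersion-free line $\Delta_0=2\Delta_1/g_2$. The stripes displayed there, at $\Delta_0=0$ and $\Delta_1=-1.6$, do not.

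Our method also applies to the truncated model on this line, for any $g_2>0$. The profile becomes
\[
W=b_1\sin\xi-2(\mu-1)\sin2\xi,\qquad b_1^2=4g_2(\mu-1),
\]
so the subharmonic follows a square-root law at all drives. In the basis $(\sin\xi,\sin2\xi)$, the problems for odd $y$ and for $Y$ in Lemma~\ref{spectrum} have the matrices
\[
\begin{pmatrix}(\sigma-1)\mu&b_1/2\\-b_1&-g_2\end{pmatrix},\qquad
\begin{pmatrix}(1-\sigma)\mu-2&b_1\\-b_1/2&-g_2\end{pmatrix}.
\]
These have negative trace and positive determinant, except for the second matrix with $\sigma=-1$. Its eigenvalues are $0$ and $2(\mu-1)-g_2$.

Lemma~\ref{avg} and the arguments for (a), (c) and (d) apply with this spectrum in place of Lemma~\ref{spectrum}. For large $\delta$, the two-mode squares on the cells above are therefore stable for $1<\mu<1+g_2/2$ and unstable for $\mu>1+g_2/2$. This is the drift instability of the 1:2 resonance \cite{AGH}. Theorem~\ref{main} shows that it disappears when all harmonics are restored.

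\emph{Orders of magnitude.}
At $\mu=1$ the standing pump wave has pressure amplitude $4\rho_0c^2\gamma_1/(\beta\omega_1)$. With the values used in Ref.~\cite{PASM} (water, $\beta=3.5$, a 2~MHz subharmonic and $\gamma_1=5\times10^3$~s$^{-1}$), this is about 1~MPa. For $L=3.7$~mm, corresponding to $m=10$, and $\delta=10$, the pattern wavelength is about 8~mm and the threshold wall velocity about 0.17~m/s. These figures only indicate the scales, since we have not shown that $\delta=10$ is large enough for the theorem.

\section{Conclusions}

Within the driven Khokhlov--Zabolotskaya--Kuznetsov model, parametric pattern formation requires neither dispersion nor the suppression of harmonics. Plane subharmonics are excluded, but a detuned pump can decay into tilted waves, and the harmonic cascade saturates each direction separately. For large detuning the two-mode threshold survives. The two-mode amplitude law and drift instability do not. At any given drive above threshold, the stable patterns excite every resonant direction of the cell, and on suitable square cells they are squares.

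The results have three limitations. The detuning required depends on the drive and on the cell, and has not been computed. Stability is proved against perturbations with the periodicity of the cell, and is not claimed on an unbounded aperture, where every direction is resonant. The classification leaves open steady states whose amplitude diverges with $\delta$.

\end{document}
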